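\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\Top}{\operatorname{Top}}
\newcommand{\Ord}{\operatorname{Ord}}
\newcommand{\Greedy}{\operatorname{Greedy}}
\newcommand{\cin}{\operatorname{in}}
\newcommand{\cout}{\operatorname{out}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Online TCP Acknowledgment with Norms of Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study TCP acknowledgment when the delay cost is a monotone norm of the vector of all waiting times.
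Packets arrive online, and an acknowledgment clears every pending packet at unit cost.
For symmetric norms and $n$ packets, the best previous competitive ratio was $O(\log n)$, and no superconstant lower bound was known.

We prove that the optimal ratio is $\Theta(\sqrt{\log n/\log\log n})$ in the model of Bhore, Paw{\l}owski, and Umboh, where the norm is revealed as packets arrive.
For arbitrary monotone norms, it is $\Theta(\sqrt n)$.
The analysis charges each online phase either to an offline acknowledgment or to the offline delay.

When the norm is known in advance, the exponent drops from $1/2$ to $1/4$.
The optimal ratios are then $(\log n)^{1/4+o(1)}$ for symmetric norms and $n^{1/4+o(1)}$ for monotone norms.
All upper bounds are deterministic, and all lower bounds hold for randomized algorithms.
\end{abstract}

\section{Introduction}

TCP acknowledgment captures the simplest form of the tradeoff between batching and waiting.
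A receiver saves messages by acknowledging several packets together, but the earlier packets must then wait.
The problem was introduced by Dooly, Goldman, and Scott~\cite{dgs}.
In its classical form, the objective is the number of acknowledgments plus the total waiting time.

The total is a poor measure when a few long waits matter more than many short ones.
Bhore, Paw{\l}owski, and Umboh~\cite{bpu} therefore asked which other delay costs admit good competitive ratios.
In their batch-oblivious model, a norm $N$ gives the objective
\begin{equation}\label{eq:objective}
(\text{number of acknowledgments})+N(d_1,\ldots,d_n),
\end{equation}
where $d_i$ is the waiting time of packet $i$.
They proved that a greedy algorithm is $2$-competitive for submodular norms, including $\ell_p$ and ordered norms.
For an arbitrary monotone symmetric norm, they obtained $O(\log n)$ from the submodular approximation of Patton, Russo, and Singla~\cite{prs}.

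Does every symmetric norm admit the same constant ratio?
If not, is the logarithmic loss necessary?
What happens without symmetry?
Finally, the model of~\cite{bpu} reveals each coordinate of the norm only when its packet arrives.
Does it help to know the whole norm from the start?

We answer these questions by separating two kinds of online phases.
A phase is \emph{marked} if the offline schedule acknowledges during it.
There are few marked phases, and the packets of every other phase wait at least as long offline as online.
The difficulty is that a few marked phases can change a general norm by a large amount.
Our algorithms limit this change without knowing which phases are marked.

\paragraph{Our contributions.}
The upper bounds below are deterministic and do not require knowledge of $n$.
The lower bounds hold for randomized algorithms against an oblivious adversary, even when $n$ is announced.
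Table~\ref{tab:results} lists the results.

\begin{enumerate}
\item \emph{The optimal ratio for symmetric norms.}
In the model of~\cite{bpu}, the optimal ratio is $\Theta(\sqrt{\log n/\log\log n})$ (Theorems~\ref{thm:revealed} and~\ref{thm:lb-revealed}).
A simpler algorithm has ratio $1+2\sqrt{1+\ln n}$ and evaluates the norm only once per packet.

\item \emph{The optimal ratio for monotone norms.}
Without symmetry, the optimal ratio in the same model is $\Theta(\sqrt n)$ (Theorems~\ref{thm:simple} and~\ref{thm:lb-revealed}).

\item \emph{Norms known in advance.}
For a known symmetric norm, the optimal ratio is $(\log n)^{1/4}$ up to powers of $\log\log n$.
For a known monotone norm, it is $n^{1/4}$ up to powers of $\log n$ (Theorems~\ref{thm:known} and~\ref{thm:lb-known}).
These two algorithms solve a finite game exhaustively; we do not claim polynomial running time.
\end{enumerate}

\begin{table}[htbp]
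\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Norm & Information & Lower bound & Upper bound\\
\midrule
Symmetric & revealed & $\Omega(\sqrt{\log n/\log\log n})$ & $O(\sqrt{\log n/\log\log n})$\\
Monotone & revealed & $\Omega(\sqrt n)$ & $1+2\sqrt n$\\
Symmetric & known & $\Omega((\log n/\log\log n)^{1/4})$ & $O((\log n)^{1/4}(\log\log n)^4)$\\
Monotone & known & $\Omega((n/\log n)^{1/4})$ & $O(n^{1/4}\log^4 n)$\\
\bottomrule
\end{tabular}
\caption{Competitive ratios for~\eqref{eq:objective}. The previous upper bound in both symmetric rows was $O(\log n)$~\cite{bpu}.}
\label{tab:results}
\end{table}

\paragraph{Related work.}
\emph{TCP acknowledgment.}
For total waiting time, the optimal deterministic ratio is $2$~\cite{dgs}, and the optimal randomized ratio is $e/(e-1)$~\cite{kkr,seiden}.
Albers and Bals obtained the tight deterministic ratio $\pi^2/6$ for the $\ell_\infty$ norm~\cite{ab}.
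The closest work is that of Bhore et al.~\cite{bpu}.
Their bound for symmetric norms is more precisely $O(\log\rho)$, where $\rho=N(1,\ldots,1)/N(1,0,\ldots,0)\le n$; it remains the better bound when $\rho$ is very small.
They also proved a deterministic lower bound of $\Omega(\sqrt n)$ for concave delay costs.
Our lower bound of this order applies to norms and allows randomization.

\emph{Per-batch delay.}
Lu, Ren, Liu, and Tang studied multi-level aggregation~\cite{lu-mla} and online service~\cite{lu-service} when each batch pays for its longest wait.
The analysis in~\cite{lu-service} charges groups in disjoint time windows either to offline delay or to offline movement.
Our marked phases make a similar division, which for TCP acknowledgment goes back to~\cite{dgs}.
Here the delay charges of different windows do not add, since one norm couples all of them.

\emph{Online optimization with norms.}
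General norms are often handled through submodular~\cite{prs} or supermodular~\cite{kms} approximations.
Kesselheim, Molinaro, Patton, and Singla~\cite{kmps} instead combine minimax, the posterior distribution of the offline optimum, and martingale inequalities.
Section~\ref{sec:known} also reasons about such a posterior.
It obtains a deterministic strategy by the determinacy argument of Ben-David et al.~\cite{bbktw}, and it uses the disambiguation theorem of Alon, Hanneke, Holzman, and Moran~\cite{ahhm}.

\paragraph{Organization.}
Section~\ref{sec:prelim} states the two information models, and Section~\ref{sec:phases} compares online phases with an offline schedule.
Sections~\ref{sec:revealed} and~\ref{sec:known} give the algorithms for revealed and known norms.
Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:conclusion} lists the remaining questions.

\section{Preliminaries}\label{sec:prelim}

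\paragraph{Packets and costs.}
Packets $1,\ldots,n$ arrive at times $0\le a_1\le\cdots\le a_n$.
An acknowledgment clears all pending packets, including those arriving at that moment.
Every packet must be cleared.
Let $d_i$ denote the time from $a_i$ to the acknowledgment that clears packet $i$.
The cost of the schedule is~\eqref{eq:objective}.

Every norm in this paper is \emph{monotone}, meaning that $0\le x\le y$ implies $N(x)\le N(y)$.
It is \emph{symmetric} if it is also invariant under permutations of coordinates.
Short vectors are padded with zeros.
Let $\one_A$ denote the indicator vector of $A$, and let $H_k=\sum_{i\le k}1/i$.
We write $\log$ for the binary logarithm.

\begin{definition}[Revealed norm~\cite{bpu}]
After $i$ arrivals, the algorithm knows the restriction of $N$ to the first $i$ coordinates.
\end{definition}

\begin{definition}[Known norm]
Before the first arrival, the algorithm knows $N$ on all finitely supported sequences.
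\end{definition}

\paragraph{Competitive guarantees.}
Let $\ALG$ and $\OPT$ denote the online and optimal offline costs.
An algorithm has ratio $R(n)$ for a class of norms if $\E[\ALG]\le R(n)\OPT$ for every norm in the class and every input with at most $n$ packets.
Asymptotic bounds are stated for $n\ge16$.

\paragraph{Ordered weights.}
Let $y^*$ denote the absolute values of the entries of $y$ in nonincreasing order, and let $\Top_k(y)=y^*_1+\cdots+y^*_k$.
For weights $w_1\ge w_2\ge\cdots\ge0$, write $\Ord_w(y)=\sum_kw_ky^*_k$.
For a symmetric norm on $\mathbb R^n$, let $\mathcal W$ denote the set of such weight vectors with $\Ord_w(y)\le N(y)$ for all $y\ge0$, and put
\[
u_k=N(\one_{[k]})/k .
\]
The following facts are standard.

\begin{lemma}\label{lem:weights}
Let $N$ be symmetric and let $y\ge0$.
\begin{enumerate}
\item[(a)] $N(y)=\max_{w\in\mathcal W}\Ord_w(y)$.
\item[(b)] $u_k\one_{[k]}\in\mathcal W$, and $w_k\le u_k$ for all $w\in\mathcal W$. In particular, $u_k$ is nonincreasing in $k$.
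\item[(c)] $u_ky^*_k\le N(y)/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $v$ with $\langle v,y\rangle=N(y)$ and $\langle v,z\rangle\le N(z)$ for all $z$.
Replace its negative entries by zero and sort the result to obtain $w$.
Monotonicity and symmetry give $w\in\mathcal W$, and $\Ord_w(y)\ge\langle v,y\rangle$.
This proves (a).
Averaging the cyclic shifts of the $k$ largest entries of $y$ gives $u_k\Top_k(y)\le N(y)$.
This proves (c) and the first claim of (b).
For $w\in\mathcal W$, we have $kw_k\le\Ord_w(\one_{[k]})\le ku_k$.
Thus $u_k=\max_{w\in\mathcal W}w_k$, which is nonincreasing.
\end{proof}

\section{Offline Structure and Phase Bounds}\label{sec:phases}

We first identify the online delays that are dominated by offline delays.
We then bound their contribution to an ordered norm.
Finally, we show that an algorithm may assume upper bounds on $n$ and $\OPT$.

\subsection{Marked phases}

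Let $\tau_1<\tau_2<\cdots$ denote the online acknowledgment times, with $\tau_0=0$.
\emph{Phase} $h$ consists of the packets cleared at $\tau_h$, and its \emph{window} is $[\tau_{h-1},\tau_h)$.
Fix an optimal schedule with $K$ acknowledgments and delay cost $D$, so that $\OPT=K+D$.
A phase is \emph{marked} if its window contains an acknowledgment of this schedule.
Let $d$ denote the online delay vector, and let $x$ denote $d$ with the entries of marked phases set to zero.

\begin{lemma}\label{lem:marked}
At most $K$ phases are marked, and $N(x)\le D$.
\end{lemma}

\begin{proof}
The windows are disjoint, which gives the first claim.
A packet of an unmarked phase $h$ arrives no earlier than $\tau_{h-1}$, and so the offline schedule clears it no earlier than $\tau_h$.
Hence $x$ is at most the offline delay vector in every coordinate.
\end{proof}

Let $d^{(h)}$ denote $d$ with all phases after $h$ set to zero.
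For a function $G$, write $\Delta_hG=G(d^{(h)})-G(d^{(h-1)})$.
The next lemma is the diminishing returns argument of~\cite{bpu}, specialized to ordered weights.

\begin{lemma}\label{lem:ordered}
For $G=\Ord_w$,
\[
\sum_{h\text{ unmarked}}\Delta_hG\le G(x),
\qquad\text{or equivalently,}\qquad
G(d)-G(x)\le\sum_{h\text{ marked}}\Delta_hG .
\]
\end{lemma}

\begin{proof}
The function $W(c)=w_1+\cdots+w_c$ is concave, and $G(y)=\int_0^\infty W(|\{i:y_i>s\}|)\,ds$ for $y\ge0$.
Therefore adding phase $h$ to all earlier phases increases $G$ by no more than adding it to the earlier unmarked phases alone.
Over unmarked $h$, the latter increases sum to $G(x)$.
The two forms are equivalent because $\sum_h\Delta_hG=G(d)$.
\end{proof}

\subsection{Guessing the length and the optimum}

\begin{lemma}\label{lem:doubling}
Fix either class of norms and either information model, and let $m_1<m_2<\cdots$ be integers.
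Suppose that for every $c$ and every $B\ge1$, a deterministic algorithm pays at most $R(m_c)B$ on all inputs with at most $m_c$ packets and $\OPT\le B$.
Then some deterministic algorithm has ratio $4\sum_{c\le c(n)}R(m_c)$, where $c(n)$ is the least $c$ with $m_c\ge n$.
\end{lemma}

\begin{proof}
Label packet $i$ by $(c(i),B_i)$, where $B_i$ is the least power of two that is at least the optimum for the first $i$ packets.
Omitting packets cannot increase the optimum.
Thus the packets with label $(c,B)$ are consecutive, number at most $m_c$, and have optimum at most $B$.
Simulate the assumed algorithm on each such group, using $N$ on the coordinates starting at the group's first packet.
Send every acknowledgment requested by any simulation.
Actual delays are at most the simulated ones, and the triangle inequality bounds the total cost by the sum of the simulated costs.
For each $c$, the values of $B$ that occur sum to at most $4\OPT$.
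\end{proof}

\section{Online Algorithms for Revealed Norms}\label{sec:revealed}

The algorithms in this section apply the greedy rule of~\cite{dgs,bpu} to a potential $\Psi$ in place of $N$.
The \emph{current delay vector} contains the final delays of cleared packets and the ages of pending ones.
The algorithm $\Greedy(\Psi)$ sends its $h$th acknowledgment when $\Psi$ of this vector first reaches $h$.

Each potential below is continuous and monotone, vanishes at zero, is unchanged by zero padding, and is unbounded in every coordinate.
Hence every packet is cleared, $\Delta_h\Psi=1$ for every phase, and
\begin{equation}\label{eq:greedy}
\ALG=\Psi(d)+N(d).
\end{equation}

\subsection{Discounted weights}

For symmetric and monotone norms, respectively, define
\[
\Psi_{\rm sym}(y)=\sum_k\frac{u_k}{\sqrt{H_k}}\,y^*_k,
\qquad
\Psi_{\rm mon}(y)=\sum_i\frac{N(\one_{\{i\}})}{\sqrt i}\,y_i .
\]
After $i$ arrivals, only the first $i$ coefficients are needed, and these have been revealed.

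\begin{theorem}\label{thm:simple}
For revealed symmetric norms, $\Greedy(\Psi_{\rm sym})$ has ratio at most $1+2\sqrt{H_n}$.
For revealed monotone norms, $\Greedy(\Psi_{\rm mon})$ has ratio at most $1+2\sqrt n$.
\end{theorem}

\begin{proof}
Let $\alpha$ denote $\sqrt{H_n}$ in the first case and $\sqrt n$ in the second.
We claim that
\[
\Psi(d)-\Psi(x)\le K,\qquad
\Psi(x)\le2\alpha N(x),\qquad
N(d)-N(x)\le\alpha\bigl(\Psi(d)-\Psi(x)\bigr).
\]
The first inequality follows from Lemma~\ref{lem:ordered} for $\Psi_{\rm sym}$ and from linearity for $\Psi_{\rm mon}$.
For the second, use Lemma~\ref{lem:weights}(c) and $\sum_{k\le n}1/(k\sqrt{H_k})\le2\sqrt{H_n}$ in the symmetric case.
In the monotone case, use $N(\one_{\{i\}})x_i\le N(x)$ and $\sum_{i\le n}1/\sqrt i\le2\sqrt n$.
For the third, $x\le d$ implies $x^*\le d^*$, and Lemma~\ref{lem:weights}(a,b) gives $N(d)-N(x)\le\sum_ku_k(d^*_k-x^*_k)$.
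In the monotone case, the triangle inequality gives $N(d)-N(x)\le\sum_iN(\one_{\{i\}})(d_i-x_i)$.

Lemma~\ref{lem:marked} and~\eqref{eq:greedy} now yield $\ALG\le(K+2\alpha D)+(D+\alpha K)\le(1+2\alpha)\OPT$.
\end{proof}

\subsection{The optimal bound for symmetric norms}

The preceding delay bound has coefficient one on $D$, although we can afford a much larger coefficient.
We use this slack to group the ranks into fewer ranges.

\paragraph{The algorithm.}
Suppose first that an upper bound $m\ge16$ on $n$ is given, and set
\[
M=\lceil(\log m)^{1/5}\rceil\ge2,\qquad r=\sqrt{1+\lfloor\log_Mm\rfloor}.
\]
For $j\ge0$, let $R_j=\{k\in[n]:M^j\le k<M^{j+1}\}$.
At most $r^2$ of these ranges are nonempty, and sums over $j$ include only the nonempty ones.
Define
\begin{equation}\label{eq:potential}
\Phi_j(y)=\max_{w\in\mathcal W}\sum_{k\in R_j}w_ky^*_k,\qquad
S(y)=\sum_ku_ky^*_k,\qquad
\Psi(y)=\frac1r\sum_j\Phi_j(y)+\frac1{r^2}S(y).
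\end{equation}
The algorithm is $\Greedy(\Psi)$.

This potential uses only revealed information.
Truncating a vector of $\mathcal W$ to $i$ entries gives a feasible weight vector for the restriction of $N$ to $i$ coordinates.
Conversely, padding such a weight vector with zeros gives a member of $\mathcal W$.
Thus $\Psi$ can be evaluated from that restriction after $i$ arrivals.

\paragraph{Estimates for one range.}
Let $\sigma_j(y)=\sum_{k\in R_j}y^*_k$.
For $0\le y\le z$, Lemma~\ref{lem:weights}(b) gives
\begin{equation}\label{eq:increment}
0\le\Phi_j(z)-\Phi_j(y)\le\sum_{k\in R_j}u_k(z^*_k-y^*_k)\le u_{M^j}\bigl(\sigma_j(z)-\sigma_j(y)\bigr).
\end{equation}
For $k=\max R_j$, we have $u_k\ge N(\one_{[M^j]})/M^{j+1}=u_{M^j}/M$.
Taking $w=u_k\one_{[k]}$ therefore gives
\begin{equation}\label{eq:sandwich}
\frac{u_{M^j}}{M}\,\sigma_j(y)\le\Phi_j(y)\le N(y).
\end{equation}
All terms of $\Psi$ are monotone, so every phase satisfies
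\begin{equation}\label{eq:phase}
\sum_j\Delta_h\Phi_j\le r,\qquad \Delta_hS\le r^2 .
\end{equation}

\begin{lemma}\label{lem:two-costs}
For the potential~\eqref{eq:potential},
\[
\Psi(d)\le(r+1)K+(r+H_m/r^2)D
\qquad\text{and}\qquad
N(d)\le2rK+2M^2D .
\]
\end{lemma}

\begin{proof}
We first count the acknowledgments.
Lemma~\ref{lem:ordered} and~\eqref{eq:phase} give $S(d)-S(x)\le r^2K$, and Lemma~\ref{lem:weights}(c) gives $S(x)\le H_mD$.
By~\eqref{eq:increment} and~\eqref{eq:sandwich},
\[
\sum_j\Phi_j(d)\le\sum_j\Phi_j(x)+S(d)-S(x)\le r^2D+r^2K .
\]
Substitution into~\eqref{eq:potential} proves the first bound.

For the delay, define the nonnegative quantities
\[
f_j=\sum_{h\text{ marked}}\Delta_h\Phi_j,\qquad
\mu_j=\sum_{h\text{ unmarked}}\Delta_h\sigma_j .
\]
Then $\sum_jf_j\le rK$ by~\eqref{eq:phase}, and $\Phi_j(d)\le f_j+u_{M^j}\mu_j$ by~\eqref{eq:increment}.
Thus either $\Phi_j(d)\le2f_j$ or $\Phi_j(d)\le2u_{M^j}\mu_j$.
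In the second case, \eqref{eq:sandwich} gives $\sigma_j(d)\le2M\mu_j$.

Choose $w\in\mathcal W$ with $N(d)=\Ord_w(d)$.
The contribution of $R_j$ to this sum is at most $\Phi_j(d)$ and also at most $w_{M^j}\sigma_j(d)$.
Consequently,
\begin{equation}\label{eq:delay-split}
N(d)\le2rK+2M\sum_jw_{M^j}\mu_j .
\end{equation}
Let $\tilde w_k=w_{M^j}$ for $k\in R_j$.
These weights are nonincreasing, and $\tilde w_k\le w_{\lceil k/M\rceil}$.
Lemma~\ref{lem:ordered} yields
\[
\sum_jw_{M^j}\mu_j
=\sum_{h\text{ unmarked}}\Delta_h\Ord_{\tilde w}
\le\Ord_{\tilde w}(x)
\le\sum_kw_{\lceil k/M\rceil}x^*_{\lceil k/M\rceil}
\le M\Ord_w(x)\le MD .
\]
Together with~\eqref{eq:delay-split}, this proves the second bound.
\end{proof}

\begin{theorem}\label{thm:revealed}
For revealed symmetric norms, there is a deterministic algorithm with ratio $O(\sqrt{\log n/\log\log n})$.
\end{theorem}

\begin{proof}
We have $r=\Theta(\sqrt{\log m/\log\log m})$, $M^2=O((\log m)^{2/5})$, and $H_m/r^2=O(\log\log m)$.
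By~\eqref{eq:greedy} and Lemma~\ref{lem:two-costs}, the ratio for a given $m$ is $O(r)$.
Apply Lemma~\ref{lem:doubling} with $m_c=2^{2^{c+1}}$.
The resulting sum is within a constant factor of its last term, and $\log m_{c(n)}\le2\log n$.
\end{proof}

\section{Online Algorithms for Known Norms}\label{sec:known}

Knowing the norm restricts which sets of delays can later turn out to be cheap for the optimum.
We first express this restriction as a covering bound for random sequences.
We use the bound to win a finite game, and then convert the winning strategy into an acknowledgment algorithm.

Throughout this section, $E$ denotes a set of $L\ge2$ elements.
Let $F$ denote a monotone subadditive function on its subsets, with $F(\varnothing)=0$.
Put
\[
\lambda=\lceil\log(L+1)\rceil,\qquad \delta=L^{-1/4}/8 .
\]
A set $A$ is \emph{light} if $F(A)\le\lambda$.
For an integer $g\ge1$, a set is \emph{$g$-sparse} if it has no light subset with more than $g$ elements.

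\subsection{A covering bound for random sequences}

We need a small family of sets separating sparse sets from light sets.
The next lemma is a special case of the disambiguation theorem of Alon et al.~\cite{ahhm}.
We include their argument to fix the constants.

\begin{lemma}\label{lem:separator}
For every $E'\subseteq E$ and $g\ge1$, there is a family $\mathcal C_g$ of at most $2^{g\lambda^2}$ subsets of $E'$ with the following property.
If $A,U\subseteq E'$ are disjoint, $A$ is light, and $U$ is $g$-sparse, then some $C\in\mathcal C_g$ contains $U$ and is disjoint from $A$.
\end{lemma}

\begin{proof}
A family $\mathcal H$ of such pairs $(A,U)$ \emph{shatters} $T$ if, for every $T'\subseteq T$, some pair has $T'\subseteq U$ and $T\setminus T'\subseteq A$.
Let $s(\mathcal H)$ denote the number of shattered sets.
A shattered set is a light subset of a $g$-sparse set, implying $s(\mathcal H)\le(L+1)^g\le2^{g\lambda}$.

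For an element $e$, let $\mathcal H_0$ and $\mathcal H_1$ denote the pairs with $e\in A$ and $e\in U$, respectively.
A set shattered by either subfamily omits $e$.
If both shatter $T$, then $\mathcal H$ shatters $T$ and $T\cup\{e\}$.
Hence $s(\mathcal H)\ge s(\mathcal H_0)+s(\mathcal H_1)$.

Given a target pair, start with the family of all pairs and scan $E'$ in a fixed order.
By default, put $e$ into $C$ exactly when $s(\mathcal H_1)>s(\mathcal H_0)$.
If this choice conflicts with the target, reverse it, record $e$, and replace $\mathcal H$ by the subfamily containing the target.
Each replacement at least halves $s(\mathcal H)$, which remains positive because $\varnothing$ is shattered.
Thus at most $g\lambda$ elements are recorded.
They determine $C$, leaving at most $(L+1)^{g\lambda}\le2^{g\lambda^2}$ possibilities.
\end{proof}

The following theorem concerns a sequence in which each element, when it appears, is likely to belong to a hidden cheap set.

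\begin{theorem}[Covering bound]\label{thm:cover}
Consider a finite probability space with a filtration $\mathcal G_1\subseteq\cdots\subseteq\mathcal G_{L+1}$.
Let $e_1,\ldots,e_\nu$ be a random sequence of distinct elements of $E$, where $\mathcal G_i$ determines whether $i\le\nu$ and, if so, determines $e_i$.
Let $X\subseteq E$ be determined by $\mathcal G_{L+1}$.
Suppose that $F(X)\le1$ always and that
\[
\Pr[e_i\notin X\mid\mathcal G_i]\le\delta\qquad\text{whenever }i\le\nu .
\]
Then $F(\{e_1,\ldots,e_\nu\})\le\Gamma$ with probability at least $1/2$, where $\Gamma=C_0L^{1/4}\lambda^{5/2}$ and $C_0$ is an absolute constant.
\end{theorem}

\begin{proof}
We cover the sequence by $O(L^{1/4}\lambda^{3/2})$ light sets.
Let $\mathcal G_0$ be trivial, and let $\mathcal G_s=\mathcal G_{L+1}$ for $s>L+1$.

\emph{Dropped elements.}
The element $e_i$ is \emph{dropped} at the first $s>i$, if any, with $\Pr[e_i\notin X\mid\mathcal G_s]\ge1/2$.
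The maximal inequality for nonnegative martingales gives
\begin{equation}\label{eq:drop}
\Pr[e_i\text{ is dropped}\mid\mathcal G_i]\le2\delta .
\end{equation}
Let $A_s$ denote the elements $e_i$ with $i\le s$ that have not been dropped by time $s$.
Given $\mathcal G_s$, the union of $\lambda$ independent copies of $X$ fails to contain $A_s$ with probability at most $L2^{-\lambda}<1$.
Hence every $A_s$ is light.

Starting with $E_0=\varnothing$, repeatedly add to $E_0$ a light set with more than $L^{3/4}$ elements outside $E_0$.
This deterministic process uses at most $L^{1/4}$ light sets.
Let $Z$ denote the elements of the sequence outside $E_0$, and let $Y$ denote the dropped elements of $Z$.
The set $Z\setminus Y\subseteq A_{L+1}$ is light, and so it has at most $L^{3/4}$ elements.
By~\eqref{eq:drop},
\[
\E|Y|\le2\delta\,\E|Z|\le2\delta\bigl(L^{3/4}+\E|Y|\bigr).
\]
Thus $\E|Y|\le\sqrt L/2$, and with probability at least $3/4$,
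\begin{equation}\label{eq:few}
|Y|\le2\sqrt L .
\end{equation}
It remains to cover $Y$.

\emph{A fixed set and fixed windows.}
Fix $g\ge1$, a set $C\subseteq E\setminus E_0$, and a level $h\in[\lambda]$.
Partition $[2^\lambda]$ into consecutive windows of length $2^h$.
For a window $I$, let $\cin(I)$ count the elements $e_i\in C$ with $i\in I$.
Let $\cout(I)$ count those among them that are dropped at a time in $I$.
We claim that, with probability at least $1-\exp(-2g\lambda^2)$,
\begin{equation}\label{eq:windows}
\sum_I\min\{\cout(I),g\}\le2g^2\lambda^2+32\delta\,|Z\cap C| .
\end{equation}
Put $\kappa=\lfloor g/(8\delta)\rfloor\ge g/(16\delta)$.
Among the first $\min\{\cin(I),\kappa\}$ elements counted by $\cin(I)$, let $b_I$ count those dropped at a time in $I$.
Define
\[
\alpha_I=\min\{\cin(I),\kappa\}/\kappa,\qquad \beta_I=\min\{b_I,g\}/g .
\]
Both lie in $[0,1]$ and are determined by $\mathcal G_{\max I}$.
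Conditional on $\mathcal G_{\min I-1}$, inequality~\eqref{eq:drop} gives $\E\beta_I\le(2\delta\kappa/g)\E\alpha_I\le\E\alpha_I/4$.
Moreover,
\[
\exp(\beta_I-\alpha_I)\le\exp(-\alpha_I)+\exp(\beta_I)-1\le1-\alpha_I/2+2\beta_I .
\]
The left side therefore has conditional expectation at most one.
Multiplying over the windows and applying Markov's inequality gives $\sum_I(\beta_I-\alpha_I)\le2g\lambda^2$ with the claimed probability.
If $\cin(I)\le\kappa$, then $b_I=\cout(I)$; otherwise $\cin(I)/\kappa>1$.
In both cases,
\[
\min\{\cout(I),g\}/g\le\beta_I+\cin(I)/\kappa\le(\beta_I-\alpha_I)+2\cin(I)/\kappa .
\]
Summing and using $\sum_I\cin(I)=|Z\cap C|$ proves~\eqref{eq:windows}.

\emph{Sparse subsets of $Y$.}
Take the families of Lemma~\ref{lem:separator} for $E'=E\setminus E_0$.
Since $\lambda\ge2$,
\[
\sum_{g\ge1}\lambda\,2^{g\lambda^2}\exp(-2g\lambda^2)\le1/4 .
\]
With probability at least $1/2$, inequality~\eqref{eq:few} holds and~\eqref{eq:windows} holds for all $g$, all $C\in\mathcal C_g$, and all levels.
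Fix such an outcome.

Let $U\subseteq Y$ be $g$-sparse.
Choose $C\in\mathcal C_g$ containing $U$ and disjoint from $Z\setminus Y$.
Then $|Z\cap C|\le2\sqrt L$.
Assign each $e_i\in U$ to the smallest window, over all levels, that contains both $i$ and its dropping time.
These two times lie in different halves of that window.
Hence all elements assigned to $I$ belong to $A_s$, where $s$ is the last index in the left half of $I$.
There are at most $g$ of them because $U$ is $g$-sparse, and each is counted by $\cout(I)$.
Summing~\eqref{eq:windows} over the levels gives
\begin{equation}\label{eq:sparse}
|U|\le2g^2\lambda^3+8\lambda L^{1/4}.
\end{equation}

\emph{Covering $Y$.}
Let $g_0\ge1$ denote the least power of two that is at least $L^{1/4}\lambda^{-3/2}$.
The latter quantity is bounded below by a positive constant, so $g_0=O(L^{1/4}\lambda^{-3/2})$.
Remove from $Y$ light subsets with more than $g_0$ elements for as long as possible.
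This uses at most $2\sqrt L/g_0$ sets and leaves a $g_0$-sparse set.
Then, for $g=g_0,g_0/2,\ldots,1$, remove light subsets with more than $g/2$ elements for as long as possible.
The remainder is $g$-sparse at the start of round $g$.
By~\eqref{eq:sparse}, that round uses at most $4g\lambda^3+16\lambda L^{1/4}/g$ sets.
Nothing remains after the last round, since each $\{e_i\}\subseteq A_i$ is light.
Including $E_0$ and $Z\setminus Y$, the number of light sets is at most
\[
L^{1/4}+1+2\sqrt L/g_0+8g_0\lambda^3+32\lambda L^{1/4}=O(L^{1/4}\lambda^{3/2}).
\]
Subadditivity completes the proof.
\end{proof}

\subsection{The acknowledgment game}

We now call the elements of $E$ \emph{tests}.
Each test $e$ has a positive integer count $c_e$.
Put $\varepsilon=\delta/4$ and $t=\lambda+3$.
The \emph{quota} of $e$ is $1$ if $c_e=1$, and $2tc_e$ otherwise.

The game has a budget $B$ and a finite limit on the number of rounds.
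In each round, the adversary announces a test, and the player either \emph{accepts} or \emph{acknowledges}.
An acknowledgment ends the current phase, and its round belongs to that phase.
The adversary may stop after any round and must stop at the limit.
It then names a set $J$ of phases, possibly including the unfinished one.

Let $X$ denote the tests $e$ announced at least $c_e$ times in phases outside $J$.
The set $J$ is \emph{valid} if $|J|\le B$ and $F(X)\le1$.
Let $Q$ denote the tests whose number of acceptances has reached their quota.
The player wins if $J$ is invalid, or if
\begin{equation}\label{eq:win}
\#\text{acknowledgments}\le8B/\varepsilon,\qquad F(Q)\le\Gamma,\qquad F(\{e\})\le1\ \text{ for all }e\in Q .
\end{equation}

\begin{proposition}\label{prop:game}
The player has a deterministic winning strategy.
\end{proposition}

\begin{proof}
The game is finite and has perfect information.
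If the claim fails, the adversary therefore has a deterministic winning strategy.
Fix one.
It defines a binary tree whose internal nodes are announcements awaiting a reply.
At every leaf, $J$ is valid and~\eqref{eq:win} fails.
We construct a random play that satisfies~\eqref{eq:win} with positive probability, giving a contradiction.

\emph{The random play.}
Choose the reply probabilities from the leaves upward.
At a node $v$, let $\pi_0$ and $\pi_1$ denote the probabilities that its phase belongs to $J$ after accepting and acknowledging, respectively.
Accept if $\pi_0\le\varepsilon$.
Otherwise, acknowledge if $\pi_1\ge\varepsilon$.
In the remaining case, $\pi_1<\varepsilon<\pi_0$, and we mix the replies to make this probability exactly $\varepsilon$.
Let $\pi(v)$ denote the resulting probability, conditional on reaching $v$.
Acceptance is possible only if $\pi(v)\le\varepsilon$, and acknowledgment only if $\pi(v)\ge\varepsilon$.
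From now on, we discard plays of probability zero.

\emph{Acknowledgments.}
Phase $h$ can end with an acknowledgment only if it contains a node with $\pi(v)\ge\varepsilon$.
Conditioning on its first such node shows that this event has probability at most $\Pr[h\in J]/\varepsilon$.
The expected number of acknowledgments is thus at most $B/\varepsilon$.
The first condition in~\eqref{eq:win} fails with probability at most $1/8$.

\emph{Admitted tests.}
A test $e$ is \emph{admitted} at the first node $v$ of the play that announces $e$ and satisfies $\Pr[e\notin X\mid v]\le\delta$.
Such a test belongs to $X$ at some leaf, implying $F(\{e\})\le1$.
List the admitted tests in order.
Let $\mathcal G_i$ describe the play up to the node of the $i$th admission, or the whole play if there is no such node.
By Theorem~\ref{thm:cover}, the set of admitted tests has value at most $\Gamma$ with probability at least $1/2$.

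It remains to show that every test in $Q$ is admitted, except with probability $1/8$.
Call a node \emph{safe} if $\pi(v)\le\varepsilon$.
Every accepted announcement is safe.
If $c_e=1$, a safe announcement of $e$ has $\Pr[e\notin X\mid v]\le\varepsilon\le\delta$, and so $e\in Q$ implies admission.

Suppose that $c_e>1$, and divide the safe announcements of $e$ into consecutive blocks of size $2c_e$.
A block is \emph{bad} if it is completed and more than $c_e$ of its announcements lie in phases of $J$.
Conditional on the first node of a block, the expected number of its announcements in such phases is at most $2c_e\varepsilon$.
The block is therefore bad with conditional probability at most $2\varepsilon$.
Say that it \emph{fails} if it is completed at a node $v$ with $\Pr[\text{the block is bad}\mid v]>\delta$.
Conditional on its first node, it fails with probability at most $2\varepsilon/\delta=1/2$.
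Failure is determined before the next block starts, so the first $t$ blocks all fail with probability at most $2^{-t}\le1/(8L)$.

A completed block that is not bad implies $e\in X$.
Hence $e$ has been admitted once any block is completed without failing.
If $e\in Q$, its first $t$ blocks are completed.
A union bound over $e$ now gives the required probability $1/8$.
Altogether, \eqref{eq:win} holds with probability at least $1-1/8-1/2-1/8>0$.
\end{proof}

\subsection{From the game to an online algorithm}

Suppose that the input has at most $m\ge16$ packets and $\OPT\le B$.
We describe its delays by tests arranged in $p$ rows.
Row $j$ has a set of packets, a count $c_j$, and an indicator vector $v_j$.
\begin{itemize}
\item For a symmetric norm, the rows are $j=0,\ldots,\lfloor\log m\rfloor$. Each contains all packets, with $c_j=2^j$ and $v_j=\one_{[2^j]}$.
\item For a monotone norm, the rows are $j=1,\ldots,m$. Row $j$ contains only packet $j$, with $c_j=1$ and $v_j=\one_{\{j\}}$.
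\end{itemize}
For $s=-1,0,\ldots,\lceil\log p\rceil$, the test $(j,s)$ has count $c_j$ and threshold $\theta_{j,s}=2^{-s}B/N(v_j)$.
There are $L=O(p\log p)$ tests.
Using coordinatewise maxima, define the monotone subadditive function
\[
F(A)=\frac1B\,N\Bigl(\max_{(j,s)\in A}\theta_{j,s}v_j\Bigr),\qquad F(\varnothing)=0 .
\]
The highest test $(j,-1)$ of each row has value $2$.

The algorithm computes a winning strategy for this game with round limit $mL$.
Whenever a pending packet of row $j$ reaches age $\theta_{j,s}$, it announces $(j,s)$ to the strategy.
If the strategy acknowledges, the algorithm sends an acknowledgment.
Simultaneous announcements are handled in a fixed order, and the remaining ones are discarded after an acknowledgment.
Each packet causes at most one announcement of each test, so the round limit is respected.

\begin{theorem}\label{thm:known}
For known symmetric norms, there is a deterministic algorithm with ratio $O((\log n)^{1/4}(\log\log n)^4)$.
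For known monotone norms, there is one with ratio $O(n^{1/4}\log^4n)$.
\end{theorem}

\begin{proof}
Consider any point of the execution, and end the window of the unfinished phase at the current time.
Let $J$ denote the marked phases, so that $|J|\le K\le B$.
As in Lemma~\ref{lem:marked}, a packet that announces $(j,s)$ in an unmarked phase has offline delay at least $\theta_{j,s}$.
If $(j,s)\in X$, at least $c_j$ distinct packets of row $j$ have such a delay.
Hence $\theta_{j,s}v_j$ is dominated by the offline delay vector, sorted in the symmetric case.
It follows that $F(X)\le D/B\le1$.
Thus $J$ is valid, and~\eqref{eq:win} holds throughout the execution.

In particular, no highest test enters $Q$.
Every packet belongs to a row of count one, and so it is cleared no later than the highest threshold of that row.

Let $\eta_j$ denote the smallest threshold in row $j$ whose test is outside the final set $Q$.
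If it is the lowest threshold of the row, then $\eta_jN(v_j)\le B/p$.
Otherwise, the test with threshold $\eta_j/2$ lies in $Q$.
For $y=\max_j\eta_jv_j$, we obtain
\[
N(y)\le B+2BF(Q)\le(1+2\Gamma)B .
\]
Each packet of row $j$ with delay greater than $\eta_j$ caused an acceptance of the test with that threshold.
The number of these packets is therefore below the quota.
In the monotone case, this gives $d\le y$.

In the symmetric case, we claim that $d^*_k\le y_{\lceil k/(4t)\rceil}$ for every $k$.
For $k\le4t$, row zero gives $d^*_k\le\eta_0\le y_1$.
Otherwise, choose $j\ge1$ with $2t\,2^j\le k<4t\,2^j$.
Row $j$ then gives $d^*_k\le\eta_j\le y_{\lceil k/(4t)\rceil}$.
Thus $d^*$ is dominated by a sum of $4t$ rearrangements of $y$, implying $N(d)\le4tN(y)$.

In both cases,
\[
\ALG\le8B/\varepsilon+4t(1+2\Gamma)B=O(L^{1/4}\lambda^{7/2})B=O(p^{1/4}\log^4p)B .
\]
Apply Lemma~\ref{lem:doubling} with $m_c=2^{2^{c+1}}$ for symmetric norms and $m_c=2^{c+3}$ for monotone norms.
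Each resulting sum is within a constant factor of its last term.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Both constructions release bursts of packets at geometrically shrinking gaps.
A random fraction $1/r$ of the bursts is expensive to delay.
The optimum acknowledges those bursts immediately, whereas the algorithm identifies them only afterward.
We first describe the bursts and then choose a norm for each information model.

\subsection{Bursts at separated scales}

Fix integers $M\ge2$ and $L\ge1$.
For a \emph{type} $\ell\in[L]$, define
\[
\begin{aligned}
n_\ell&=M^{2\ell},&\quad T_\ell(y)&=M^{-\ell}\Top_{n_\ell}(y)&\quad&\text{in the symmetric case},\\
n_\ell&=\ell,& T_\ell(y)&=M^{\ell}|y_\ell|&&\text{in the monotone case}.
\end{aligned}
\]
Representing separate coordinates by blocks of rapidly growing size is a classical device for symmetric norms; see Lindenstrauss~\cite{lind}.

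Write $t_\ell=1-M^{-\ell}$ for $\ell\ge1$.
A set $V\subseteq[L]$ defines the following input.
At time $t_\ell$, for each $\ell\in V$, a burst brings the total number of packets to $n_\ell$.
At time $1$, further packets bring the total to $n_L$ if necessary.
Thus every input has exactly $n_L$ packets, and later coordinates of the norm play no role.

\begin{lemma}\label{lem:bursts}
The following statements hold in both cases.
\begin{enumerate}
\item[(a)] For $P\subseteq V$, acknowledging at the times $t_i$ with $i\in P$ and at time $1$ gives a delay vector $y$ with
$T_\ell(y)\le\sum_{i\in V\setminus P}M^{-|i-\ell|}$ for every $\ell$.
\item[(b)] Let $V$, $P\subseteq V$, and $N$ be random, with $N\ge r\sum_{\ell\in P}T_\ell$.
Suppose that each $\ell\in V$ belongs to $P$ with probability $1/r$, conditional on all information available to the algorithm before $t_{\ell+1}$.
Then $\E[\ALG]\ge\frac38\E|V|$.
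\end{enumerate}
\end{lemma}

\begin{proof}
In (a), burst $i$ waits at most $M^{-i}$, and it does not wait if $i\in P$.
In the symmetric case, its contribution to $T_\ell$ is at most $M^{-\ell}\min\{M^{2\ell},M^{2i}\}M^{-i}=M^{-|i-\ell|}$.
In the monotone case, packet $\ell$ arrives in a burst $i\ge\ell$ or at time $1$, which gives the same bound.

For (b), let $\ell\in V$ and suppose that the algorithm does not acknowledge in $[t_\ell,t_{\ell+1})$.
Burst $\ell$ then waits at least $M^{-\ell}/2$.
It contains at least $3n_\ell/4$ packets in the symmetric case, and it contains packet $\ell$ in the monotone case.
Hence $T_\ell(d)\ge3/8$, and the conditional expected contribution of $\ell$ to $r\sum_{i\in P}T_i(d)$ is at least $3/8$.
If the algorithm does acknowledge in this window, it pays at least one there.
The windows are disjoint, and summing over $\ell$ proves the claim.
\end{proof}

\subsection{Revealed norms}

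\begin{theorem}\label{thm:lb-revealed}
Every randomized algorithm has ratio $\Omega(\sqrt{\log n/\log\log n})$ for revealed symmetric norms and $\Omega(\sqrt n)$ for revealed monotone norms.
\end{theorem}

\begin{proof}
For an integer $r\ge2$, take $L=r^2$, $M=r+1$, and $V=[L]$.
Put each type into $P$ independently with probability $1/r$, and define
\begin{equation}\label{eq:lb-norm}
N(y)=r\max_{\ell\in[L]}\Bigl(2T_\ell(y)+\sum_{i\in P,\ i<\ell}T_i(y)\Bigr).
\end{equation}
This is a monotone norm, and it is symmetric in the symmetric case.
The term for $\ell=L$ gives $N\ge r\sum_{i\in P}T_i$.

We check that the arrival of burst $k$ does not reveal whether $k\in P$.
If $y$ is supported on the first $n_k$ coordinates, then $T_i(y)\le2^{k-i}T_k(y)$ for $i\ge k$.
For $\ell>k$, it follows that
\[
2T_\ell(y)+\sum_{i=k}^{\ell-1}T_i(y)\le2T_k(y).
\]
The maximum in~\eqref{eq:lb-norm} is therefore attained at some $\ell\le k$.
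Thus the revealed restriction depends only on $P\cap[k-1]$, and Lemma~\ref{lem:bursts}(b) gives $\E[\ALG]\ge3r^2/8$.

For the schedule in Lemma~\ref{lem:bursts}(a), we have $T_\ell\le2/r$ when $\ell\in P$ and $T_\ell\le1+2/r$ always.
Its cost is at most $(|P|+1)+(2|P|+2r+4)$, implying $\E[\OPT]\le5r+5$.
Hence the competitive ratio is $\Omega(r)$.
The number of packets is $(r+1)^{2r^2}$ in the symmetric case and $r^2$ in the monotone case.
Taking the largest $r$ for which this number is at most $n$ proves the theorem.
\end{proof}

\subsection{Known norms}

A known norm must be fixed before the expensive bursts are chosen.
We let the types of later bursts encode the earlier choices, so that different histories use nearly disjoint scales.
The encoding is a random labeling of a tree, in the manner of Schulman's tree codes~\cite{schulman}.

For an integer $r\ge2$, take $M=2$, $s=\lceil2r\ln r\rceil$, and $L=2r^3s$.
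Divide $[L]$ into consecutive \emph{cells} of $2r$ types, indexed in lexicographic order by $(i,a,j)\in[r]\times[r]\times[s]$.
A \emph{labeling} chooses, for every cell $(i,a,j)$ and every history $h\in[r]^{i-1}$, one type $\ell(h,a,j)$ among the first $r$ types of that cell.
For $z\in[r]^r$, write $z_{<i}=(z_1,\ldots,z_{i-1})$ and define
\[
V(z)=\{\ell(z_{<i},a,j):i,a\in[r],\ j\in[s]\},\qquad
P(z)=\{\ell(z_{<i},z_i,j):i\in[r],\ j\in[s]\}.
\]
Thus $|V(z)|=r^2s$ and $|P(z)|=rs$.

\begin{lemma}\label{lem:code}
There is a labeling such that, for all $z,z'\in[r]^r$,
\[
\sum_{\ell\in P(z)}\ \sum_{\ell'\in V(z')\setminus P(z')}2^{-|\ell-\ell'|}\le10s .
\]
\end{lemma}

\begin{proof}
Choose all labels independently and uniformly, and fix $z,z'$.
Labels in different cells differ by more than $r$.
Such pairs contribute at most $rs\,2^{1-r}\le s$.

A pair in a common cell lies in a cell $(i,z_i,j)$ with $z_i\ne z'_i$, and each such cell contains one pair.
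The first index $i$ at which the sequences differ contributes at most $s$.
For every later index, the histories are different and the two labels are independent.
The remaining sum $\Sigma$ therefore has at most $rs$ independent terms in $[0,1]$, each with mean at most $3/r$.
Since $\exp(\xi)\le1+2\xi$ on $[0,1]$, we have $\E\exp(\Sigma)\le\exp(6s)$.
Thus $\Pr[\Sigma>8s]\le\exp(-2s)\le r^{-4r}$.
A union bound over the $r^{2r}$ pairs proves the lemma.
\end{proof}

\begin{theorem}\label{thm:lb-known}
Every randomized algorithm has ratio $\Omega((\log n/\log\log n)^{1/4})$ for known symmetric norms and $\Omega((n/\log n)^{1/4})$ for known monotone norms.
\end{theorem}

\begin{proof}
Fix a labeling from Lemma~\ref{lem:code} and announce the norm
\[
N(y)=\max_{\ell\in[L]}T_\ell(y)+r\max_{z\in[r]^r}\sum_{\ell\in P(z)}T_\ell(y).
\]
Choose $z$ uniformly and release the input for $V(z)$.
Consider a released type $\ell$ in cell $(i,a,j)$.
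The arrivals before $t_{\ell+1}$ depend only on $z_{<i}$, whereas $\ell\in P(z)$ exactly when $z_i=a$.
Lemma~\ref{lem:bursts}(b) therefore gives $\E[\ALG]\ge3r^2s/8$.

By Lemmas~\ref{lem:bursts}(a) and~\ref{lem:code}, every such input has
\[
\OPT\le(rs+1)+(3+10rs)\le12rs .
\]
The competitive ratio is thus at least $r/32$.
The number of packets is $4^L$ in the symmetric case and $L$ in the monotone case, where $L=O(r^4\log r)$.
Taking the largest admissible $r$ proves the theorem.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We determined the order of the optimal competitive ratio for TCP acknowledgment with revealed symmetric norms and revealed monotone norms.
For symmetric norms, a constant ratio is impossible, but the logarithmic loss of a submodular approximation is unnecessary.
Randomization improves these bounds by at most a constant factor.
Knowing the norm in advance, in contrast, halves the exponent.

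For known norms, the bounds still differ by powers of $\log\log n$ in the symmetric case and of $\log n$ in the monotone case.
We also do not know whether exponent $1/4$ can be attained in polynomial time.
The optimal dependence on the parameter $\rho$ of~\cite{bpu,prs} remains open, as do the corresponding tight bounds for joint replenishment and multi-level aggregation.

\end{document}
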